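\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
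\DeclareMathOperator{\ad}{ad}

\title{Flat bi-Hamiltonian structures and invariants of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dual of a Lie algebra $\g$ carries the \emph{argument shift pencil}, spanned by the Lie--Poisson bracket and the same bracket frozen at a point. For semisimple $\g$ this pencil is \emph{flat}: both brackets are constant in suitable local coordinates. We determine when the generic argument shift pencil of an arbitrary Lie algebra is flat. Flatness turns out to come always from global rational Casimir functions, and from polynomial ones if $\g$ is unimodular. For unimodular $\g$ with center of dimension at most one, the pencil is flat if and only if the singular set has codimension at least two and the coadjoint invariants form a polynomial algebra with $\mathrm{ind}\,\g$ generators whose degrees add up to $\frac12(\dim\g+\mathrm{ind}\,\g)$. We also prove that if $\g$ acts faithfully on the orbit of the frozen point, then any germ of the pencil determines the algebra of invariants.
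\end{abstract}

\section{Introduction}

A \emph{bi-Hamiltonian structure} consists of two Poisson structures $\cP,\cQ$ on one manifold such that $\cP+\lambda\cQ$ is Poisson for all $\lambda$. It is \emph{flat} near a point if some chart around that point makes both tensors constant. Flatness is a very restrictive condition. Nevertheless, as Gelfand and Zakharevich observed \cite{GZ}, the structures behind classical integrable systems tend to satisfy it, and one would like to know why. The basic test case is the following.

\begin{example}
For a Lie algebra $\g$ and a point $a\in\g^*$, the brackets
$$
\{f,g\}_\cP(x)=\langle x,[\dd f,\dd g]\rangle,\qquad \{f,g\}_\cQ(x)=\langle a,[\dd f,\dd g]\rangle
$$
form a bi-Hamiltonian structure $\Pi_a$ on $\g^*$, the \emph{argument shift pencil}. Panasyuk \cite{Pan} and Zakharevich \cite{Zak} proved that it is flat for semisimple $\g$ and generic $a$.
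\end{example}

In corank one, flatness is well understood. Izosimov showed that a generic odd-dimensional structure is flat exactly when it has a local density invariant for both brackets \cite{Iz}; dimension three was treated earlier in \cite{Iz3}. Turiel found an equivalent test and used it to construct non-flat linear pencils \cite{Tur15}. In higher corank a density is not enough: \cite{Iz} contains a non-flat argument shift pencil of a four-dimensional unimodular Lie algebra.

The proof of flatness for semisimple $\g$ rests on a global fact, Chevalley's theorem that the invariants form a polynomial algebra. It carries over to other Lie algebras with polynomial invariants of the right degrees. Those degrees are tied to the linear algebra of the pencil by results of Vorontsov and of Bolsinov and Zhang \cite{BZ}. On the other hand, a flat chart is a germ of a holomorphic map, and its existence seems to say nothing about global invariants, let alone polynomial ones.

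Our main result, Theorem~\ref{main}, is that it does. For every Lie algebra, flatness of the generic pencil $\Pi_a$ is equivalent to the existence of rational Casimir functions of the smallest possible degree in $\lambda$. If $\g$ is unimodular, they can be taken to be shifts of polynomial invariants. If, in addition, the center is at most one-dimensional, then flatness is equivalent to the analog of Chevalley's theorem, and examples show that neither assumption can be dropped. Thus, for a perfect or nilpotent Lie algebra with such a center and with singular set of codimension at least two, \emph{the pencil is flat if and only if the algebra of coadjoint invariants is polynomial}. Sufficiency in all these statements is the argument of \cite{Pan,Zak,Tur00}. Necessity is, as far as we know, new.

Our second result, Theorem~\ref{rigid}, is not restricted to flat pencils. When $\g$ acts faithfully on the orbit of $a$, it recovers the algebra of invariants from any germ of $\Pi_a$ and, under a regularity assumption, classifies these germs in algebraic terms.

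We work over $\C$ with holomorphic charts. For the real case see Remark~\ref{real}.

\section{Kronecker pairs of bivectors}

In this section, we collect the linear algebra that we need. A pair of bivectors $A,B$ on an $n$-dimensional space is \emph{Kronecker} if the rank $2m$ of $A+\lambda B$ is the same for all $\lambda\in\CP$, where $\lambda=\infty$ stands for $B$. Put $r:=n-2m$. The Jordan--Kronecker theorem (see \cite{BZ}) gives the following normal form.

\begin{proposition}\label{normal}
For a Kronecker pair there are integers $k_1,\dots,k_r\ge0$ with sum $m$ and linear coordinates $H_{ij}$ $(0\le j\le k_i)$, $\theta_{ij}$ $(1\le j\le k_i)$ such that
$$
A+\lambda B=\sum_{i=1}^r\sum_{j=1}^{k_i}\frac{\partial}{\partial\theta_{ij}}\wedge\left(\frac{\partial}{\partial H_{ij}}-\lambda\frac{\partial}{\partial H_{i,j-1}}\right).
$$
\end{proposition}

Throughout the paper we write
$$
\Phi_i:=\sum\nolimits_j\lambda^jH_{ij},\qquad T_i:=H_{ik_i}.
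$$
The $\dd\Phi_i$ form a basis of $\Ker(A+\lambda B)$, and the $\dd T_i$ form a basis of $\Ker B$. The $\dd T_i$ with $k_i=0$ span $\Ker A\cap\Ker B$.

\begin{proposition}\label{minimal}
Let $\eta_1,\dots,\eta_r\in\Ker(A+\lambda B)$ be polynomial in $\lambda$ and independent for some $\lambda$. Then $\sum\deg\eta_i\ge m$. In the case of equality, their $m+r$ coefficients are independent, they span the kernel for every $\lambda\in\C$, and their top coefficients span $\Ker B$.
\end{proposition}
\begin{proof}
We have $\eta_i=\sum C_{ij}\dd\Phi_j$ for a polynomial matrix $C$, so $\eta_1\wedge\dots\wedge\eta_r$ has degree $m+\deg\det C$. If $\sum\deg\eta_i=m$, then $\det C$ is constant and the top coefficients are independent. As $C^{-1}$ is polynomial, the coefficients of the $\eta_i$ span the same space as the $\dd H_{ij}$.
\end{proof}

\section{Flatness via $\lambda$-Casimir families}

In this section, we recall the known criterion for flatness. A bi-Hamiltonian structure is \emph{Kronecker} near a point if the rank $2m$ of $\cP+\lambda\cQ$ there depends neither on the point nor on $\lambda\in\CP$. The corank is again denoted by $r$.

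\begin{definition}
A \emph{Casimir family} is a function $\Phi(\lambda,x)$ which is polynomial in $\lambda$ and, for each $\lambda$, is a Casimir function of $\cP+\lambda\cQ$. Its \emph{degree} is its degree in $\lambda$. Several families are \emph{independent} at $x_0$ if their differentials in $x$ are independent at $x_0$ for some $\lambda$.
\end{definition}

Families of degree zero are the common Casimir functions of $\cP$ and $\cQ$. The next theorem says that a Kronecker structure is determined by its web. For $r=1$ it goes back to Gelfand and Zakharevich, see \cite{GZ}.

\begin{theorem}[Turiel \cite{Tur00,Tur10}]\label{web}
Consider two germs of holomorphic, or real analytic, Kronecker structures of rank $2m$ and corank $r$. Suppose that they admit submersions onto the same germ of an $(m+r)$-dimensional manifold such that, for every $\lambda\in\CP$, the Casimir functions of $\cP+\lambda\cQ$ and of $\cP'+\lambda\cQ'$ are the pullbacks of the same functions. Then the two germs are isomorphic.
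\end{theorem}

\begin{corollary}\label{crit}
For a structure which is Kronecker near $x_0$, the degrees of $r$ Casimir families independent at $x_0$ add up to at least $m$. The structure is flat near $x_0$ if and only if the value $m$ is attained.
\end{corollary}
\begin{proof}
The bound is Proposition~\ref{minimal}. In a flat chart it is attained by the $\Phi_i$. Conversely, if it is attained, then the coefficients of the families define a submersion to $\C^{m+r}$, and Theorem~\ref{web} identifies the structure with the one in Proposition~\ref{normal}.
\end{proof}

For a flat Kronecker structure, take the coordinates of Proposition~\ref{normal} centered at $x_0$. Let $\cO_0$ be the ring of germs of holomorphic functions of the $T_i$ with $k_i=0$, and let
$$
\cA:=\cO_0[\,T_i : k_i>0\,].
$$

\begin{proposition}\label{model}
Every germ at $x_0$ of a Casimir family of degree at most $k$ is a linear combination, with coefficients in $\cO_0$, of monomials $\lambda^j\prod_{k_i>0}\Phi_i^{\alpha_i}$ with $j+\sum\alpha_ik_i\le k$. In particular, its coefficient of $\lambda^k$ lies in $\cA$.
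\end{proposition}
\begin{proof}
For fixed $\lambda$, the family is a power series $\sum c_\alpha(\lambda)\Phi_1^{\alpha_1}\cdots\Phi_r^{\alpha_r}$. Setting $H_{ij}=0$ for $j>0$, we see that each $c_\alpha$ is a polynomial. Setting instead $H_{ij}=0$ for $j<k_i$, we get $\deg c_\alpha+\sum\alpha_ik_i\le k$.
\end{proof}

\section{Argument shift pencils and invariant densities}

In this section, we fix notation and record what invariant densities say about $\Pi_a$.

Let $\g$ be a Lie algebra of dimension $n$ with center $\z$, and let $V:=\g^*$. We write $\xi x$ for the coadjoint action, $X_\xi$ for the vector field $x\mapsto\xi x$, and $\partial_v$ for the derivative along a constant vector $v$. The \emph{index} $r$ is the least dimension of a stabilizer $\g_x$, and $2m:=n-r$. Points with $\dim\g_x=r$ are \emph{regular}, and the others form the cone $\Sing$. Let $R\subset\C[V]$ be the algebra of invariant polynomials. A \emph{semi-invariant of weight $\chi$} is a non-zero polynomial $f$ with $X_\xi f=\chi(\xi)f$ for all $\xi$.

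The Casimir families of $\Pi_a$ are the solutions, polynomial in $\lambda$, of
\begin{equation}\label{cas}
(X_\xi+\lambda\partial_{\xi a})\Phi=0,\qquad\xi\in\g.
\end{equation}
Every $F\in R$ gives the family $F(x+\lambda a)$. We say that $\Pi_a$ is \emph{flat} if it is flat near some point.

\begin{proposition}\label{kron}
Let $a$ be regular. Then $\Pi_a$ is Kronecker near some point if and only if $\codim\Sing\ge2$. If $\Pi_a$ is flat near $x_0$, then it is Kronecker near $x_0$.
\end{proposition}
\begin{proof}
The pencil is Kronecker near $x$ exactly when the line $x+\C a$ misses $\Sing$. Every such line meets a conical hypersurface not containing $a$, while for $\codim\Sing\ge2$ the set $\Sing+\C a$ is not dense. If $\Pi_a$ is flat near $x_0$ and $x_0+\lambda a\in\Sing$, then $x+\lambda a\in\Sing$ for all nearby $x$, which is impossible.
\end{proof}

Let $V_a\subset V$ be the submodule generated by $\g a$. Its annihilator is the largest ideal contained in $\g_a$, that is, the kernel of the action of $\g$ on the orbit of $a$. So $V_a=V$ means that this action is faithful. That is the case for generic $a$ if, for instance, $\z=0$ and $\g$ has finitely many minimal ideals.

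Let $\omega$ be a constant volume form on $V$, and let $\star$ denote contraction. The first part of the next proposition is the higher corank form of the main construction of \cite{Iz}.

\begin{proposition}\label{dens}
Suppose that $a$ is regular and $\Pi_a$ is flat near $x_0$. Let $\rho\omega$ be the coordinate volume form of the flat chart.
\begin{enumerate}
\item Up to a non-zero constant factor,
$$
\dd\Phi_1\wedge\dots\wedge\dd\Phi_r=\rho\,\omega\star\Lambda^m(\cP+\lambda\cQ),\qquad \dd T_1\wedge\dots\wedge\dd T_r=\rho\,\omega\star\Lambda^m\cQ.
$$
\item The function $\rho$ is constant along $V_a$, and $X_\xi\rho=(\tr\ad\xi)\rho$. In particular, if $\g$ is unimodular, then $\rho\in\cO_0$. If $V_a=\z^\perp$, then $\g$ is necessarily unimodular.
\end{enumerate}
\end{proposition}
\begin{proof}
The two sides of the first identity are proportional polynomials in $\lambda$ which never vanish, so their ratio is constant. The second identity compares their top coefficients. The form $\rho\omega$ is preserved by the Hamiltonian fields $X_\xi$ and $\partial_{\xi a}$. Hence $X_\xi\log\rho=\tr\ad\xi$ and $\partial_{\xi a}\log\rho=0$. Taking commutators, we see that the vectors $v$ with $\partial_v\log\rho=0$ form a submodule, which then contains $V_a$. Finally, all $X_\xi$ take values in $\z^\perp$.
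\end{proof}

\section{Flatness via coadjoint invariants}

In this section, we state the main results and give examples.

\begin{definition}
A Lie algebra is \emph{flat} if $\Pi_a$ is flat for a Zariski dense set of $a$. It has the \emph{Chevalley property} if $R$ is freely generated by $r$ homogeneous polynomials whose degrees add up to $m+r=\frac12(n+r)$.
\end{definition}

For $F\in R$, let $\deg_aF$ be the degree of $\dd F(x+\lambda a)$ in $\lambda$ for generic $x$. Below, ``generic $a$'' means all $a$ in a non-empty Zariski open set.

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional complex Lie algebra. If $\codim\Sing=1$, then $\g$ is not flat. Otherwise, the following statements hold.
\begin{enumerate}
\item $\g$ is flat if and only if, for generic $a$, the pencil $\Pi_a$ has $r$ independent Casimir families which are rational in $x$ and whose degrees add up to $m$.
\item If $\g$ is unimodular, then it is flat if and only if, for generic $a$, there are algebraically independent $F_1,\dots,F_r\in R$, possibly depending on $a$, with $\sum\deg_aF_i=m$.
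\item If $\g$ is unimodular and $\dim\z\le1$, then it is flat if and only if it has the Chevalley property. In that case $\Pi_a$ is flat for every regular $a$.
\end{enumerate}
\end{theorem}

When the action on the orbit of $a$ is faithful, a single pencil suffices, and one can go beyond flatness. Denote by $\cC$ the $\C[\lambda]$-algebra of germs at a point $x_0$ of Casimir families of $\Pi_a$.

\begin{theorem}\label{rigid}
Let $V_a=V$, and let $x_0\in V$ be arbitrary.
\begin{enumerate}
\item $\cC$ consists of the polynomials $\sum\lambda^jF_j(x+\lambda a)$ with $F_j\in R$. Hence $R\cong\cC/\lambda\cC$. If two such pencils are isomorphic on some open sets, then the two Lie algebras have isomorphic algebras of invariants.
\item For regular $a$, the pencil $\Pi_a$ is flat if and only if $\codim\Sing\ge2$ and $\g$ has the Chevalley property.
\item Suppose that the differentials of elements of $R$ span $\g_y$ for $y=a$ and for all $y\in x_0+\C a$. Let $(\g',a',x_0')$ satisfy the same assumptions. Then the germs of the two pencils are isomorphic if and only if there is an isomorphism of $\C[\lambda]$-algebras $\cC\to\cC'$ which preserves the degree and commutes with evaluation at $x_0$ and $x_0'$.
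\end{enumerate}
\end{theorem}

The proofs are given in Sections~\ref{sec:rigid} and~\ref{sec:main}. For the two most studied classes of non-reductive Lie algebras, the condition on degrees in Theorem~\ref{main} disappears.

\begin{corollary}\label{perfect}
Let $\g$ be perfect or nilpotent, with $\dim\z\le1$. Then $\g$ is flat if and only if $\codim\Sing\ge2$ and $R$ is a polynomial algebra.
\end{corollary}
\begin{proof}
Such an algebra is unimodular, and all its semi-invariants are invariants. Under the latter condition, if $R$ is polynomial, then it has $r$ generators, and their degrees add up to $m+r$ exactly when $\codim\Sing\ge2$; see \cite{OV,JS}.
\end{proof}

\begin{example}[Binary forms]
Let $\g=\mathfrak{sl}_2\ltimes S^d\C^2$ with $d\ge1$. For $d=1,2,3,4$ the algebra $R$ is polynomial, with generators of degrees $(3)$, $(2,2)$, $(4)$, $(2,3)$. In each case they add up to $m+r$. For $d\ge5$, $R$ is the algebra of invariants of binary forms of degree $d$, which is not polynomial. So $\g$ is flat if and only if $d\le4$. Moreover, by Theorem~\ref{rigid}, the invariants of binary forms can be read off from any germ of a generic $\Pi_a$.
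\end{example}

\begin{example}
The centralizer of a minimal nilpotent element in $E_8$ is perfect and has one-dimensional center. Yakimova proved that its algebra of invariants is not polynomial \cite{Yak}. Therefore it is not flat.
\end{example}

\begin{example}
The four-dimensional non-flat example of \cite{Iz} comes from $\g=\C\ltimes\C^3$, where $\C$ acts on a basis $x_2,x_3,x_4$ with weights $1,1,-2$. This algebra is unimodular, has trivial center, and $R=\C[x_2^2x_4,\,x_2x_3x_4,\,x_3^2x_4]$. So the failure of flatness reflects the singular point of a quadric cone.
\end{example}

The next two examples show that both assumptions in part 3 of Theorem~\ref{main} are needed.

\begin{example}\label{grass}
Let $\g=\mathfrak{gl}_k\ltimes\mathrm{Mat}_{k\times2k}$. Then $\z=0$, $m=r=k^2$, and $\codim\Sing\ge2$. Write the component of a point of $V$ dual to the abelian ideal as a pair of square matrices $(y_1,y_2)$, on which $\mathfrak{gl}_k$ acts from the left. An automorphism brings this component of a generic $a$ to $(\mathrm{Id},0)$. The entries of $y_2^{-1}(y_1+\lambda\,\mathrm{Id})$ are $r$ independent Casimir families of degree one. So $\g$ is flat, although $R=\C$.
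\end{example}

\begin{example}
Let $\g$ be the eight-dimensional nilpotent algebra with non-zero brackets
$$
[e_1,v_i]=u_i,\qquad[e_1,u_i]=[e_2,v_i]=z_i,\qquad i=1,2.
$$
Here $\z=\langle z_1,z_2\rangle$, $r=4$, $m=2$, and $\Sing=\{z_1=z_2=0\}$. The group $\mathrm{GL}_2(\C[t]/t^3)$ acts by automorphisms, with $t$ acting as $\ad e_1$. It brings a generic $a$ to a point where $z_1=1$ and $z_2,u_i,v_i$ vanish. The invariants
$$
z_1,\quad z_2,\quad q=z_1u_2-z_2u_1,\quad z_2(z_1v_2-z_2v_1)-u_2q
$$
then have $\deg_a=0,0,1,1$, so $\g$ is flat. The Chevalley property would require two quadratic generators. However, $q$ is the only quadratic invariant up to scaling and polynomials in $z_1,z_2$.
\end{example}

\begin{remark}
The assumption in part 3 of Theorem~\ref{rigid} holds for generic $(x_0,a)$ if $\g$ is perfect, $R$ is finitely generated, and $\codim\Sing\ge2$. Indeed, an irreducible invariant hypersurface is given by a prime $f\in R$, and $R/(f)$ has dimension $r-1$. So the differentials of invariants have rank $r$ outside a set of codimension at least two.
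\end{remark}

\section{Proof of the rigidity theorem}\label{sec:rigid}

Both theorems rest on the following lemma. Let $G\subset\mathrm{GL}(V)$ be the connected group generated by the coadjoint action. Let $\hat V:=\C\oplus V$, with trivial action on $\C$, and put $\hat a:=(1,a)$. The submodule generated by $\hat a$ is $U_a:=\C\hat a\oplus V_a$. We identify $\hat V/U_a$ with $\bar V:=V/V_a$ by sending $(\lambda,x+\lambda a)$ to the class $\bar x$ of $x$.

To a function $\Phi(\lambda,x)$ we assign the function $\Psi(\lambda,y):=\Phi(\lambda,y-\lambda a)$ on $\hat V$. Then \eqref{cas} says that $\Psi$ is $\g$-invariant, and $\Phi$ has degree at most $k$ if and only if $\partial_{\hat a}^{k+1}\Psi=0$.

\begin{lemma}\label{poly}
If $\Phi$ is a germ of a Casimir family of degree at most $k$, then
\begin{equation}\label{ann}
\partial_{g\hat a}^{\,k+1}\Psi=0\quad\text{for all }g\in G.
\end{equation}
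Consequently, $\Psi$ is a polynomial of degree at most $k(n+1)$ on each fiber of $\hat V\to\bar V$. If $k=0$, it is constant on the fibers.
\end{lemma}
\begin{proof}
Regard elements of $S^{k+1}\hat V$ as differential operators with constant coefficients. Since $X_\xi\Psi=0$, the operators annihilating $\Psi$ are stable under commutators with the $X_\xi$. So they form a $G$-submodule, and it contains $\hat a^{k+1}$. This proves \eqref{ann}. Now choose a basis of $U_a$ among the vectors $g\hat a$. Then $\Psi$ has degree at most $k$ in each of the corresponding coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
1. Since $U_a=\hat V$, Lemma~\ref{poly} shows that $\Psi$ is an invariant polynomial, that is, an element of $R[\lambda]$.

2. Suppose that $\Pi_a$ is flat. Then $\codim\Sing\ge2$ by Proposition~\ref{kron}. Common Casimir functions are constant by Lemma~\ref{poly}, so all $k_i$ are positive, and $\cC=\C[\lambda,\Phi_1,\dots,\Phi_r]$ by Proposition~\ref{model}. By part 1, the functions $F_i:=\Phi_i(0,\cdot)$ freely generate $R$. By Proposition~\ref{dens}, $\rho$ is constant and
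\begin{equation}\label{jac}
\dd F_1\wedge\dots\wedge\dd F_r=\mathrm{const}\cdot\omega\star\Lambda^m\cP.
\end{equation}
Being graded and polynomial, $R$ also has homogeneous free generators, of some degrees $d_i$. They satisfy \eqref{jac} too, because an invertible polynomial substitution has constant Jacobian. The right-hand side has coefficients of degree $m$, so $\sum(d_i-1)=m$.

Conversely, given the Chevalley property, the families $F_i(x+\lambda a)-F_i(\lambda a)$ have degrees at most $d_i-1$, and Corollary~\ref{crit} applies. This does not use the assumption $V_a=V$.

3. Necessity is clear, so let us identify $\cC$ with $\cC'$. The assumption implies that both pencils are Kronecker near their base points, and that $\cC$ has transcendence degree $r+1$. Thus $r'=r$. Choose $\Phi^1,\dots,\Phi^s\in\cC$ such that, for both pencils, their differentials at the base point span the kernel for every $\lambda\in\CP$. At $\lambda=\infty$ we mean the top coefficients. The families $F(x+\lambda a)-F(\lambda a)$, with $F$ homogeneous, are enough for this purpose. Since $\cC\cong R[\lambda]$ is integrally closed, we can add finitely many families so that $Z:=\operatorname{Spec}\C[\lambda,\Phi^1,\dots,\Phi^s]$ is normal.

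The map $\C\times V\to Z$ has rank $r+1=\dim Z$ along $\C\times\{x_0\}$. A normal variety is analytically irreducible at each point, so $Z$ is smooth along the image of this line. Let $B$ be the variety of tuples of polynomials $p_j(\lambda)$ such that $\deg p_j\le\deg\Phi^j$ and $(\lambda,p(\lambda))\in Z$ for all $\lambda$. Both $V$ and $V'$ map to $B$ by evaluating the $\Phi^j$, and the base points have the same image.

A Zariski tangent vector to $B$ at this point has the form $\delta p_j(\lambda)=\langle\nu(\lambda),\dd\Phi^j\rangle$ for a unique linear functional $\nu(\lambda)$ on $\Ker(\cP+\lambda\cQ)$. By the spanning condition and the bounds on degrees, $\nu$ is a holomorphic section, over all of $\CP$, of the bundle dual to the kernel. That bundle is $\bigoplus\mathcal O(k_i)$, so the tangent space has dimension at most $m+r$. On the other hand, $V\to B$ has rank $m+r$ at $x_0$, because this is the dimension of the sum of all the kernels. Hence $B$ is smooth at our point and $V\to B$ is a submersion. The same holds for $V'$, so $m'=m$. For both pencils, the Casimir functions at $\lambda$ are the functions of the $p_j(\lambda)$, or of their top coefficients if $\lambda=\infty$. It remains to apply Theorem~\ref{web}.
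\end{proof}

\section{Proof of the flatness criterion}\label{sec:main}

Lemma~\ref{poly} gives no control in the directions of $\bar V$. We gain it by differentiating Casimir families with respect to $a$, in the spirit of the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The first lemma makes this possible. Put $\g_{x,a}:=\{\xi\in\g:\xi x\in V_a\}$. This is the stabilizer of $\bar x\in V/V_a$.

\begin{lemma}\label{ext}
There is a non-empty Zariski open set $\mathcal G\subset V\times V$ such that the following holds for $(x_0,a_0)\in\mathcal G$.
\begin{enumerate}
\item Every germ at $x_0$ of a Casimir family of $\Pi_{a_0}$ of degree at most $k$, where $k\le m$, extends to a Casimir family of $\Pi_a$ of degree at most $k$ depending holomorphically on $a$ near $a_0$.
\item If a character $\chi$ of $\g$ vanishes on $\g_{x,a}$ for all $(x,a)\in\mathcal G$, then near $(x_0,a_0)$ there is a holomorphic function $u(x,a)$ which is constant along $V_a$ and satisfies $X_\xi u=\chi(\xi)$.
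\end{enumerate}
\end{lemma}
\begin{proof}
Over the set where $\dim V_a$ is maximal, the spaces $V/V_a$ form a vector bundle $\mathcal M$ with a fiberwise action of $G$. For $p\in V/V_a$, let $E_k(p)$ be the space of polynomials which are defined on the fiber of $\hat V\to V/V_a$ over $p$ and satisfy \eqref{ann}. Let $E_k^0(p)$ be the subspace annihilated by the stabilizer of $p$ in $\g$. The operators in \eqref{ann} span the $\g$-submodule generated by $\hat a^{k+1}$, so these spaces depend algebraically on $(p,a)$. Choose $\mathcal G$ so that $V_a$, $\g_{x,a}$, $E_k$ and $E_k^0$ have constant dimension on it for $k\le m$.

By Lemma~\ref{poly}, Casimir families of degree at most $k$ are exactly the invariant local sections of $E_k$ over $V/V_a$. Such sections take values in $E^0_k$. On $E_k^0$ the action of $\g$ is a flat connection along the orbits. By the Frobenius theorem, an invariant section can be prescribed arbitrarily on a transversal to the orbits in $\mathcal M$. This proves the first statement. In the second, $\chi$ defines a closed $1$-form along the orbits, and we integrate it starting from a transversal.
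\end{proof}

From now on, assume that $\g$ is flat. Then $\Pi_{a_0}$ is flat near $x_0$ for some $(x_0,a_0)\in\mathcal G$ with $a_0$ regular. Extending the $\Phi_i$ by Lemma~\ref{ext} and applying Corollary~\ref{crit}, we obtain a non-empty open set $\mathcal U\subset\mathcal G$ such that $a$ is regular and $\Pi_a$ is flat near $x$ for all $(x,a)\in\mathcal U$.

\begin{lemma}\label{leaf}
For generic $(x,a)$ we have $\g x+\g a=V_x+V_a$.
\end{lemma}
\begin{proof}
On $\mathcal U$, the annihilator $\Ker\cP\cap\Ker\cQ$ of $\g x+\g a$ is spanned by differentials of common Casimir functions. These vanish on $V_a$ by Lemma~\ref{poly}. So $V_a\subset\g x+\g a$ on $\mathcal U$, and hence on a Zariski open set. Now exchange $x$ and $a$.
\end{proof}

\begin{lemma}\label{lin}
Let $(x_0,a)\in\mathcal U$, and let $w_1,\dots,w_r$ be a basis of $\g_a$, viewed as linear functions on $V$. The $T_i$ are functions of the $w_j$. Their Jacobian $J$ belongs to $\cA$ and does not vanish at $x_0$, and $Jw_j\in\cA$ for all $j$. If $\g$ is unimodular, then $w_j\in\cA$.
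\end{lemma}
\begin{proof}
Both the $T_i$ and the $w_j$ are complete systems of Casimir functions of $\cQ$. Extend $\Phi_i$ to nearby $a$ by Lemma~\ref{ext}. The function $\Phi_i(\lambda,y-\lambda a;a)$ is invariant in $y$ for each $a$. So is its derivative with respect to $a$ in any direction $b$. This means that
\begin{equation}\label{var}
\frac{\dd}{\dd s}\Big|_{s=0}\Phi_i(\lambda,x;a+sb)-\lambda\,\partial_b\Phi_i(\lambda,x;a)
\end{equation}
is a Casimir family of $\Pi_a$. Its degree is at most $k_i+1$, and its coefficient of $\lambda^{k_i+1}$ is $-\partial_bT_i$. By Proposition~\ref{model}, all entries of the matrix $(\partial T_i/\partial w_j)$ lie in $\cA$.

Next, $\Phi_i(s\lambda,sx)$ is a Casimir family for $s$ close to $1$. Differentiating at $s=1$ and taking the coefficient of $\lambda^{k_i}$, we get $\sum_jw_j\,\partial T_i/\partial w_j\in\cA$. By Cramer's rule, $Jw_j\in\cA$. Finally, $J$ is a constant multiple of $\rho$ by Proposition~\ref{dens}. So for unimodular $\g$ it is a unit of $\cO_0$.
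\end{proof}

We now fix $(x_0,a)\in\mathcal U$, choosing first $a$ and then $x_0$ outside a countable union of proper subvarieties. We call such a pair \emph{very general}, and indicate the required conditions as they arise. Put
$$
L(x):=x+V_x+V_a,\qquad L:=L(x_0).
$$
The fields \eqref{cas} are tangent to the affine subspace $L$. By Lemma~\ref{leaf}, near $x_0$ it is the common level set of the $T_i$ with $k_i=0$, and $G$ has an open orbit in its image $\bar L\subset\bar V$. Let $\hat L\subset\hat V$ be the preimage of $\bar L$.

Lemma~\ref{poly} and Proposition~\ref{model} apply to the restriction of the pencil to $L$. In particular, the germs of Casimir families on $L$ form the algebra $\C[\lambda,\Phi_i:k_i>0]$. By Lemma~\ref{lin}, the $w_j|_L$ are rational functions of the $T_i|_L$. The two collections have the same span of differentials, so \emph{the $T_i|_L$ are algebraic functions}. Thus every Casimir family on $L$ has an algebraic top coefficient.

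Let $\tilde G$ be the Zariski closure of $G$, with Lie algebra $\tilde\g$. It preserves $U_a$ and $\hat L$, and the orbit $O:=\tilde G\bar x_0$ is Zariski open in $\bar L$.

\begin{lemma}\label{alg}
The $\Phi_i|_L$ are algebraic functions. They can be continued analytically along every path in the preimage of $O$.
\end{lemma}
\begin{proof}
We use two standard facts about algebraic hulls. First, $[\tilde\g,\tilde\g]$ is contained in the image of $\g$. Second, $\tilde\g$ is spanned by this image and the generators of algebraic homomorphisms $\C^*\to\tilde G$. The second fact holds because $\tilde G/[\tilde G,\tilde G]$ is the product of a torus and a vector group, and $G$ projects onto the vector group.

Let $S_d$ be the space of germs at $(0,x_0)$ of $\g$-invariant functions on $\hat L$ which are polynomials of degree at most $d$ on the fibers over $\bar L$. Such a function is determined by its restriction to one fiber, so $\dim S_d<\infty$. The algebra $\tilde\g$ acts on $S_d$ by commuting operators $X_\nu$.

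Let $\Psi\in S_d$ be a common eigenvector. For $p\in O$ near $\bar x_0$, choose $g(p)\in\tilde G$ close to the identity, depending algebraically on $p$, such that $g(p)\bar x_0=p$. For $\hat y$ in the fiber over $p$ we have
\begin{equation}\label{transport}
\Psi(\hat y)=\eta(p)\,\Psi\big(g(p)^{-1}\hat y\big)
\end{equation}
for some function $\eta$. The last factor is algebraic in $\hat y$, since $\Psi$ is polynomial on the fiber over $\bar x_0$. The top coefficient of $\Psi$ in $\lambda$ is algebraic as well. Hence $\eta$, and so $\Psi$, is algebraic. The coefficients of the minimal polynomial of $\Psi$ are $G$-invariant rational functions, so they are $\tilde G$-invariant. Therefore $\tilde\g$ annihilates $\Psi$. We conclude that all $X_\nu$ are nilpotent on $S_d$.

Now let $\nu$ generate a homomorphism $\C^*\to\tilde G$. The flow of $X_\nu$ has period $2\pi\sqrt{-1}$, so $\exp(2\pi\sqrt{-1}X_\nu)$ acts on $S_d$ as analytic continuation along a loop. Analytic continuation preserves each equation $\partial_{\hat a}^{k+1}\Psi=0$. Since $X_\nu$ is nilpotent, it is a polynomial in its exponential, and so it does not raise the degree in $\lambda$.

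In the coordinates $(\lambda,x)$ this operator is $X_\nu+\lambda\partial_{\nu a}$. Applying it to $\Phi_i|_L$, we get $\partial_{\nu a}T_i=0$ at $x_0$ whenever $k_i>0$. The same holds for $k_i=0$, because $\nu a\in V_a$. As the $\dd T_i$ span $\g_a$, we obtain $\nu a\in\g a$.

Thus $\tilde\g a=\g a$. Since $a$ is very general, $\g$ and $\tilde\g$ have the same generic orbits in $V$. So the functions $\Psi$ corresponding to the $\Phi_i$ are $\tilde\g$-invariant and satisfy \eqref{transport} with $\eta=1$. This formula shows that they are algebraic, and it continues them along any path over $O$.
\end{proof}

\begin{lemma}\label{rat}
The $\Phi_i|_L$ are rational functions, regular over $O$.
\end{lemma}
\begin{proof}
Let $h$ be a polynomial on $\bar L$ defining the union of the codimension one components of $\bar L\setminus O$, with $h=1$ if there are none. It is a semi-invariant of some weight $\chi$, and $\chi$ vanishes on $\g_{x_0,a}$. Now $\chi$ is the character of a one-dimensional subquotient of $\C[V]$, and there are only countably many such characters. Since our pair is very general, $\chi$ vanishes on the stabilizers at all points of $\mathcal G$. Take $u$ as in Lemma~\ref{ext}. Its restriction to $L$ is $\log h$ up to a constant.

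We have $(X_\xi+\lambda\partial_{\xi a})u=\chi(\xi)$, and the right-hand side does not depend on $a$. So the expression \eqref{var}, with $u$ in place of $\Phi_i$, is a Casimir family of degree at most one. By Proposition~\ref{model}, for every $b$ tangent to $L$ the function $\partial_b\log h$ on $L$ is an \emph{affine-linear} function of the $T_i$.

Let $L^\circ:=\{x\in L:h(\bar x)\ne0\}$, and let $K$ be the field generated by $\C(L)$ and the $T_i|_L$. By Lemma~\ref{alg}, $K$ is the function field of a connected finite unramified cover of the preimage of $O$. This cover extends to a cover $Y\to L^\circ$, as the remaining set has codimension at least two. By Lemma~\ref{lin}, $K$ is freely generated by the $T_i$ with $k_i>0$ and some linear coordinates on $L$ complementary to the $w_j$. Hence $K$ is purely transcendental over the subfield generated by the components of the map $\psi:=\dd\log h$. It follows that the preimage in $Y$ of a generic fiber of $\psi$ is irreducible. In particular, that fiber is irreducible.

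By the classical linearity of the fibers of a Gauss map, a generic fiber of a gradient map is locally an affine subspace. On this subspace $\log h$ is affine-linear and $h$ is polynomial, so $h$ is constant. Thus the generic fiber of $\psi$ is an entire affine subspace contained in $L^\circ$, and it is simply connected. An irreducible unramified cover of it has degree one. So $K=\C(L)$, that is, the $T_i|_L$ are rational.

Finally, consider the monodromy action of $\pi_1(O)$ on the finite-dimensional space of Casimir families on $L$ of degree at most $k$. It has finite image by Lemma~\ref{alg}. It is unipotent, because it preserves the degree and fixes top coefficients. Hence it is trivial.
\end{proof}

\begin{lemma}\label{semi}
If $\g$ is unimodular, then every semi-invariant in $\C[\bar V]$ is invariant.
\end{lemma}
\begin{proof}
For each of the countably many weights $\chi$ of semi-invariants in $\C[V]$, fix a homogeneous semi-invariant $f_\chi$ of that weight. Since $a$ is very general, $f_\chi(a)\ne0$.

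Let $h\in\C[\bar V]$ be a semi-invariant of weight $\chi$. The class of $a$ in $\bar V$ is fixed by $\g$, so $\partial_a$ commutes with the action on $\C[\bar V]$. Replacing $h$ by its last non-zero derivative, we may assume that $\partial_ah=0$. Choose a point $x$ with $(x,a)\in\mathcal U$ and $h(x)\ne0$. Near this point, $f_\chi(x+\lambda a)/h(x)$ is a Casimir family with top coefficient $f_\chi(a)/h$. So $1/h\in\cA$. On the other hand, $h$ is a polynomial in the $w_j$, so $h\in\cA$ by Lemma~\ref{lin}. Units of the polynomial ring $\cA$ lie in $\cO_0$. Thus $h$ is a Casimir function of $\cP$, and $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claim about $\codim\Sing=1$ is Proposition~\ref{kron}. The ``if'' statements and the last claim of part 3 follow from Corollary~\ref{crit}, applied to the given rational families or to $F_i(x+\lambda a)-F_i(\lambda a)$.

For the converse, it is enough to construct the required functions for our very general $a$. Indeed, once their degrees are bounded, their existence is a constructible condition on $a$. One of these countably many constructible sets must then be Zariski dense. By Corollary~\ref{crit}, it also suffices to show that the sum of the degrees is at most $m$.

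\smallskip
\emph{Part 1.} Let $c$ be the number of indices with $k_i=0$, so that $c=\codim L$. The map $x\mapsto L(x)$ is a rational map to the Grassmannian of affine subspaces. It factors through $\bar V$, it is invariant, and its generic fibers are open in the $L(x)$. Its components therefore give $c$ rational common Casimir functions independent at $x_0$.

Fix a non-zero $\delta\in\C[\bar V]$ vanishing at all points whose $\g$-orbit is not of maximal dimension. We may assume $\delta(\bar x_0)\neq 0$. By Lemma~\ref{rat}, $\Phi_i|_L$ is the restriction of $f/\delta^d$ for some $d$ and some polynomial $f(\lambda,x)$ of degree at most $k_i$ in $\lambda$ and at most $d'$ in $x$. For fixed $d,d'$, the requirement that $f/\delta^d$ satisfy \eqref{cas} on $L(x)$ is a linear system for $f$ depending algebraically on $L(x)$. As $x_0$ is very general, this system has its generic rank at $L$. So our solution extends to a solution whose coefficients are rational functions of $L(x)$, regular at $L$. These coefficients are common Casimir functions. We thus obtain a Casimir family $\Phi_i'$ on $V$, of degree at most $k_i$, which is rational in $x$, has denominator in $\C[\bar V]$, and agrees with $\Phi_i$ on $L$. The $\Phi_i'$ with $k_i>0$ and the $c$ common Casimir functions are independent at $x_0$. This proves part 1.

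\smallskip
From now on $\g$ is unimodular. Write the families just constructed in lowest terms. Each of them is an invariant rational function on $\hat V$, so its denominator is a semi-invariant in $\C[\bar V]$. By Lemma~\ref{semi}, the denominator is a common Casimir function, and it is a non-zero constant on $L$. Clearing denominators, we may assume that the $\Phi'_i$ are polynomial. In particular, the $\Phi_i|_L$ are polynomial. Likewise, there are $c$ polynomial common Casimir functions independent at $x_0$.

\smallskip
\emph{Part 2 for $\z\ne0$.} Choose $z\in\z$ with $z(a)=1$, and put $\mu:=z-z(x_0)$. We may assume that $z$ is one of the $c$ common Casimir functions. To each of the other $r-1$ polynomial families $\Phi$ assign
\begin{equation}\label{subst}
F(y):=\Phi\big(\mu(y),\,y-\mu(y)a\big)=\Psi(\mu(y),y).
\end{equation}
Then $F\in R$. Also $F(x+\lambda a)=\Phi(\lambda+\mu(x),x-\mu(x)a)$, so $\deg_aF\le\deg\Phi$. On the hyperplane $\mu=0$ we have $F=\Phi(0,\cdot)$. Hence these $r-1$ invariants and $z$ are algebraically independent. Since $\deg_az=0$, their degrees $\deg_a$ add up to at most $m$.

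\smallskip
\emph{Part 3.} Let $\dim\z\le1$. We first show that $x_0$ and $a$ generate the module $V$. If not, both are annihilated by a non-zero element of $H:=\Hom_\g(V,W)$, for some simple module $W$ of dimension $d$. There are finitely many $W$ with $H\ne0$, and for each of them the evaluation map $V\to\Hom(H,W)$ is onto. As the pair $(x_0,a)$ is very general, we get $\dim H>2d$. For the trivial module we have $H=\z$, so $W$ is non-trivial.

Choose $d$ independent elements of $H$ annihilating $a$. They define a surjection of modules $\bar V\to W^d\cong\End W$. By Lemma~\ref{leaf}, the tangent space to a generic orbit in $\End W$ is a submodule, that is, a left ideal by Burnside's theorem. The left ideal generated by the image of $\g$ is two-sided and non-zero, so it is all of $\End W$. Thus $\g$ has an open orbit in $\End W$, and the determinant is a semi-invariant on $\bar V$ which is not invariant. This contradicts Lemma~\ref{semi}.

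It follows that $V_{x_0}+V_a=\g V=\z^\perp$, so $L=x_0+\z^\perp$. If $\z=0$, then $L=V$, and the $\Phi_i$ are polynomials. For $F\in R$, the family $F(x+\lambda a)$ lies in $\C[\lambda,\Phi_1,\dots,\Phi_r]$. So the invariants $F_i:=\Phi_i(0,\cdot)$ freely generate $R$.

If $\z=\C z$, then $(\lambda,x)\mapsto x+\lambda a$ identifies $\C\times L$ with $V$. It turns $\lambda$ into $\mu$, and the $\Phi_i|_L$ with $k_i>0$ into $r-1$ invariants $F_i$ given by \eqref{subst}. Every $F\in R$ restricts to a Casimir family on $L$. So $R$ is freely generated by these $F_i$ and $F_r:=\mu$.

In both cases $\rho$ is constant on $L$, and Proposition~\ref{dens} gives \eqref{jac}. As in Section~\ref{sec:rigid}, this implies the Chevalley property. Part 3 is proved. Since $\deg_aF\le\deg F-1$, it also gives the remaining case $\z=0$ of part 2.
\end{proof}

\begin{remark}\label{real}
A real Lie algebra is flat with respect to smooth charts if and only if its complexification is flat. Indeed, Lemma~\ref{poly} holds for smooth families. At a point of $\mathcal G$, the proof of Lemma~\ref{ext} shows that the $1$-jet of a smooth family is the $1$-jet of a holomorphic one of no greater degree, and Corollary~\ref{crit} applies. Conversely, among the real and imaginary parts of the rational families of Theorem~\ref{main} one finds $r$ independent real families with degrees adding up to $m$. One then uses the real analytic case of Theorem~\ref{web}.
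\end{remark}

\end{document}
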